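\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fe}{\mathfrak e}
\newcommand{\vs}{\varsigma}
\newcommand{\vf}{\varphi}
\newcommand{\im}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

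\begin{document}
\title{\bf Stable eigenvalues of perturbed anharmonic oscillators in any
dimension, with an optimal exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the spherically symmetric anharmonic oscillator in $\R^n$, $n\ge2$,
perturbed by a pseudodifferential operator whose order is lower by $\fe>0$. For
$\max\{0,\fe-2\}<\rho<\fe$, we prove that all but $O(R^{n-(\fe-\rho)/2})$ of the
first $R^n$ eigenvalues are given by a perturbation series in which each term
gains $R^{-\rho}$. For each such $\rho$ the size of the exceptional set is
optimal among expansions in the coupling constant. This sharpens a theorem of
Bambusi, Langella and Rouveyrol in the plane and extends it to every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the large eigenvalues of
\begin{equation}\label{H}
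H(t):=H_0+tV,\qquad H_0:=-\frac12\Delta+\frac{\|x\|^{2\ell}}{2\ell},\qquad
x\in\R^n,\quad t\in[0,1],
\end{equation}
where $n\ge2$ and $\ell\ge2$ are integers. In the calculus of Helffer and Robert,
$H_0$ has order $d:=2\ell/(\ell+1)$, and $V$ is any symmetric operator of order
$m=d-\fe$ with $\fe>0$. The eigenspaces of $H_0$ are indexed by the points $a$ of
a two dimensional lattice, and about $R^n$ eigenvalues have $\|a\|\le R$. An
eigenvalue is called stable if, after the perturbation, it has a complete
asymptotic expansion for $\|a\|\to\infty$. We ask how many are unstable.

For $n=2$, Bambusi, Langella and Rouveyrol \cite{BLR} proved that the stable
eigenvalues have density one. Their expansion is in symbols which gain
$\|a\|^{-\vs}$ with each derivative, where
\[
0<1-\vs<\min\Big\{\frac1{\ell+1},\frac\fe3,\frac27\Big\}.
\]
It holds in a cone strictly inside the range of the actions, outside a set of
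density $O(R^{-(1-\vs)/\mu_0+2\epsilon})$. Here $\epsilon>0$ is small and
$\mu_0\ge1$ is an unspecified integer.

We prove that in every dimension, and for
\[
0<1-\vs<\min\Big\{1,\frac\fe2\Big\},
\]
an expansion holds outside a fraction $O(R^{-(1-\vs)})$ of the whole spectrum,
counted with multiplicity. Each term gains $R^{-\rho}$, where
$\rho=\fe-2(1-\vs)$. The range of $\vs$ is the full range in which $\vs<1$ and
both $\vs$ and $\rho$ are positive. For $n\ge3$ the unperturbed eigenvalues are
highly degenerate, and the coefficients of the expansion are matrices. We also
prove a lower bound of the same order for each $\vs$.

For $\fe\le2$, which covers all polynomial perturbations of lower order, the
critical fraction is therefore $R^{-\fe/2}$. Since $V$ has relative size
$\varepsilon=R^{-\fe}$, this is the analogue of the $\sqrt\varepsilon$ law of
classical KAM theory \cite{Pos}. For example, if $n=2$ and $V=x_1^2-x_2^2$, the
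critical exponent is $(\ell-1)/(\ell+1)$, while the exponent obtained in
\cite{BLR} is always less than $1/(\ell+1)$.

Stable and unstable eigenvalues were first studied on flat tori
\cite{FKT,FKT2,Fri}. Normal form methods for that case are developed in
\cite{PS10,BLM,BLMres}. For semiclassical perturbations of size $\hbar^\fe$ on a
torus, Roy \cite{Roy} constructed quasimodes outside a set of relative volume
$\hbar^{\gamma}$, for exponents $\gamma<\fe/3$. Bambusi and Langella
\cite[Theorems 6.4 and 6.6]{BL24} extended the stability of most eigenvalues to
the globally integrable quantum systems introduced in \cite{BL22}, which include
the planar oscillator. Their actions must be pseudodifferential operators, and
for $n\ge3$ the modulus of the angular momentum is not one. We know of no earlier
result of this type for \eqref{H} with $n\ge3$, and of no earlier matching bounds
for $n=2$.

We use the normal form with small divisor cutoffs of \cite{PS10,BLM,BLR}, and the
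Fourier expansion of operators along the quantum actions of \cite{BL22}. The
following ingredients are added.
\begin{itemize}
\item[(1)] A calculus in which the cutoffs are exact functions of the quantum
actions, so that a commutator gains the full width $R^\vs$ of a resonant zone.
For $n\ge3$ it is built by lifting operators to the group $SO(n)$.
\item[(2)] A Bohr--Sommerfeld rule for $H_0$ which is uniform up to the circular
and the radial orbits.
\item[(3)] A twist condition on the whole closed range of the actions.
Monotonicity of the apsidal angle is due to Castelli \cite{Cas} and Rojas
\cite{Roj}, and the twist at the circular orbits is computed in \cite{BLR}. We
give a short independent proof which includes both endpoints.
\item[(4)] A lower bound based on the second order coefficient. Accidental
coincidences of eigenvalues are excluded by varying $t$, as is done for KAM
quasimodes in \cite{GH}.
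\end{itemize}

\section{Main result}

\subsection{Symbols}

Put ${\tt k}_0:=(1+\|x\|^{2\ell}+\|\xi\|^2)^{1/d}$. Let $S^\mu_{HR}$ be the
Fr\'echet space of smooth functions on $\R^{2n}$ with
\[
|\partial_x^\alpha\partial_\xi^\beta f|\le C_{\alpha\beta}\,
{\tt k}_0^{\,\mu-(|\alpha|+\ell|\beta|)/(\ell+1)},
\]
and let $\Psi^\mu$ be the space of their Weyl quantizations. We call $f$
quasi-homogeneous of order $\mu$ if
$f(\lambda^{1/(\ell+1)}x,\lambda^{\ell/(\ell+1)}\xi)=\lambda^\mu f(x,\xi)$ for
$\lambda>0$. Let $\cH^s$ be the scale of spaces with norms
$\|u\|_s:=\|H_0^{s/d}u\|_{L^2}$. An operator \emph{has order $\mu$} if it is
bounded from $\cH^{s+\mu}$ to $\cH^s$ for all $s$. We use the following standard
facts \cite{HR,Cha83,Bon}.
\begin{itemize}
\item[(P1)] Products and commutators map $\Psi^\mu\times\Psi^\nu$ continuously to
$\Psi^{\mu+\nu}$ and $\Psi^{\mu+\nu-1}$. Elements of $\Psi^\mu$ have order $\mu$,
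asymptotic sums exist, and operators of order $-\infty$ lie in every $\Psi^\mu$.
\item[(P2)] $H_0^s\in\Psi^{ds}$. If $P=P^*\in\Psi^0$ has principal symbol $p$ and
$g\in C^\infty(\R)$, then $g(P)\in\Psi^0$, with principal symbol $g(p)$.
\item[(P3)] (Egorov) Let $P=P^*\in\Psi^1$ have a quasi-homogeneous principal
symbol $p$. Conjugation by $e^{\im\tau P}$ is continuous on $\Psi^\mu$, locally
uniformly in $\tau$, and composes principal symbols with the flow of $p$. The
same holds on a compact manifold for the usual classes $\Psi^\mu_{1,0}$
\cite{Tay}.
\end{itemize}
For $0<\vs\le1$, $S^\mu_\vs$ is the space of $f\in C^\infty(\R^2)$ with
$|\partial^\alpha f(a)|\le C_\alpha\la a\ra^{\mu-\vs|\alpha|}$. We write
$X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$.

\subsection{The integrable case}

Let $h_0=\|\xi\|^2/2+\|x\|^{2\ell}/2\ell$ and let $L$ be the angular momentum, so
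that $|L|^2=\|x\|^2\|\xi\|^2-(x\cdot\xi)^2$. The radial action at energy $E$ is
\[
a_r:=\frac1\pi\int\big(2E-|L|^2r^{-2}-r^{2\ell}/\ell\big)_+^{1/2}\,dr .
\]
The eigenfunctions of $H_0$ are products of a radial function with $p\ge0$ nodes
and a spherical harmonic. We define the classical actions, their range $\cC$, and
spaces $\cE_a$ of eigenfunctions as follows.
\begin{itemize}
\item For $n=2$ put $a_2:=L=x_1\xi_2-x_2\xi_1$ and $a_1:=a_r+\max\{0,-L\}$. Then
$\cC=\{a_1\ge0,\ a_1+a_2\ge0\}$. The normalized eigenfunction $\psi_a$ with
angular part $e^{\im l\vartheta}$, $l\in\Z$, gets the label
$a=(p+\frac12+\max\{0,-l\},\,l)$, and it spans $\cE_a$.
\item For $n\ge3$ put $(a_1,a_2):=(a_r,|L|)$. Then $\cC=[0,\infty)^2$. The
eigenfunctions with $p$ nodes and harmonics of degree $l$ get the label
$a=(p+\frac12,\,l+\frac{n-2}2)$. They span a space $\cE_a$ of dimension
$\simeq a_2^{n-2}$.
\end{itemize}
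Let $\Lambda\subset\cC$ be the set of labels, $\Pi_a$ the orthogonal projector on
$\cE_a$, and $\lambda^0_a$ the eigenvalue of $H_0$ on $\cE_a$. We set $\Pi_a=0$ for
$a\notin\Lambda$. The quantum actions are $A_i:=\sum_aa_i\Pi_a$. We also put
\[
J(a):=2a_1+a_2\simeq\|a\|,\qquad J:=2A_1+A_2 .
\]
We regard $h_0$ as a function on $\cC$ and write $\omega:=\nabla h_0$.

\begin{proposition}\label{BS}
There are $e_i\in C^\infty([0,1])$, with $e_0>0$, such that
\[
h_0(a)=J(a)^de_0\Big(\frac{a_2^2}{J(a)^2}\Big),\qquad
\lambda_a^0\sim\sum_{i\ge0}J(a)^{d-i}e_i\Big(\frac{a_2^2}{J(a)^2}\Big),
\]
the expansion being uniform on $\Lambda$. Moreover
$\omega_1(a)\simeq\|a\|^{d-1}$ on $\cC$.
\end{proposition}

For $n=2$ and away from $\partial\cC$, such an expansion follows from
\cite{Cha86}; see also \cite{CdV,BLR}. The proof is in Appendix \ref{app}.

\subsection{Main result}

From now on $V\in\Psi^m$ is symmetric, $\fe:=d-m>0$, and
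\begin{equation}\label{par}
\max\Big\{0,1-\frac\fe2\Big\}<\vs<1,\qquad \rho:=\fe-2(1-\vs)>0 .
\end{equation}

\begin{theorem}\label{main}
There are a set $\Omega\subset\Lambda$, depending only on $n,\ell,\vs$, and
self-adjoint operators $Z_j(a)$ on $\cE_a$, $j\ge1$, such that
\[
Z_1(a)=\Pi_aV\Pi_a,\qquad \|Z_j(a)\|\le C_j\|a\|^{m-(j-1)\rho},
\]
and the following hold.
\begin{enumerate}
\item The exceptional labels satisfy
\begin{equation}\label{count}
\sum_{a\in\Lambda\setminus\Omega,\ \|a\|\le R}\dim\cE_a=O(R^{n-1+\vs}),
\end{equation}
whereas the same sum over all labels is $\simeq R^n$.
\item For every $t\in[0,1]$ the eigenvalues of $H(t)$, repeated according to
multiplicity, can be listed as $\lambda_{a,i}(t)$, with $a\in\Lambda$ and
$1\le i\le\dim\cE_a$, so that $|\lambda_{a,i}(t)-\lambda^0_a|\le C\|a\|^m$ and,
for all $a\in\Omega$ and all $N$,
\begin{equation}\label{exp}
\Big|\lambda_{a,i}(t)-\lambda_a^0-{\rm eig}_i\Big(\sum_{j=1}^Nt^jZ_j(a)\Big)\Big|
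\le C_N\|a\|^{m-N\rho}.
\end{equation}
Here ${\rm eig}_i$ is the $i$-th eigenvalue in increasing order. The constants do
not depend on $t$.
\item If $n=2$, there are real symbols $z_j\in S_\vs^{m-(j-1)\rho}$ with
$Z_j(a)=z_j(a)+O(\|a\|^{-\infty})$. Thus
$\lambda_a(t)\sim\lambda^0_a+\sum_{j\ge1}t^jz_j(a)$ on $\Omega$.
\end{enumerate}
\end{theorem}

For $n=2$ the remaining eigenvalues are described in Proposition \ref{blocks}.

We turn to optimality. Where $a(x,\xi)$ is interior to $\cC$, the two actions are
smooth and generate a free action $\phi^\vf$ of the torus $(\R/2\pi\Z)^2$.

\begin{definition}
$V$ is \emph{resonant} if, outside a compact set, its symbol is the sum of a
quasi-homogeneous function $v$ of order $m$ and a symbol of lower order, and if
for some $k\in\Z^2\setminus\{0\}$ the coefficient
\[
\hat v_k:=\frac1{4\pi^2}\int_{[0,2\pi]^2}e^{-\im k\cdot\vf}\,v\circ\phi^\vf\,d\vf
\]
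is nonzero at a point where $a$ is interior to $\cC$ and $\omega(a)\cdot k=0$.
\end{definition}

Equivalently, on some invariant torus filled with periodic orbits, the time
average of $v$ depends on the orbit.

\begin{theorem}\label{opt}
Let $V$ be resonant. Let $W_j(a)$, $j\ge1$, $a\in\Lambda$, be any self-adjoint
operators on $\cE_a$ with $\|W_j(a)\|\le C_j\|a\|^{m-(j-1)\rho}$. If $n\ge3$,
assume also that the symbol of $V$ is odd, so that $Z_1=0$, and that $W_1=0$. Put
$N_0:=4n+2+\rho-m$.

Then there is $c>0$ with the following property. For every $N$, almost every
$t\in[0,1]$ and all large $R$, at least $cR^{n-1+\vs}$ eigenvalues of $H(t)$ in
$[cR^d,R^d/c]$ lie at distance greater than $R^{-N_0}$ from
\[
\bigcup_{a\in\Lambda}{\rm spec}\Big(\lambda_a^0+\sum_{j=1}^Nt^jW_j(a)\Big).
\]
\end{theorem}

Taking $N$ with $m-N\rho<-N_0$, we see that for such $V$ no other choice of the
coefficients, the labelling or the set $\Omega$ can replace $O(R^{n-1+\vs})$ by
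$o(R^{n-1+\vs})$ in Theorem \ref{main}.

\begin{remark}
Such $V$ exist for all $n$ and $m$. For $n=2$ take $v=h_0^s\,(x_1^2-x_2^2)$ with
the appropriate $s$. The orbits with $L=0$ are segments through the origin, and
the average of $v$ depends on their direction. For $n\ge3$, Lemma \ref{twist}
gives an interior ray on which $\omega\cdot k=0$ for some $k$ with $k_2$ odd. Take
$v={\rm Re}\,\hat w_k$, where $w$ is quasi-homogeneous, supported over a narrow
cone around the ray, and has $\hat w_k\ne0$ somewhere over the ray. Then $v$ is
odd, because $\phi^{(0,\pi)}=-{\rm Id}$.
\end{remark}

\begin{remark}
Theorem \ref{opt} concerns expansions in powers of $t$. It does not exclude that,
for one fixed $t$, some resonant eigenvalues obey a formula of another kind. For
$\fe>2$ we also do not determine how small the exceptional set can be if one asks
only for a gain $\rho\le\fe-2$.
\end{remark}

\section{Scheme of the proof}

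We view $H(t)$ as a matrix indexed by $\Lambda$ and remove its off-diagonal
blocks. The block joining $a$ to $a+k$ has a divisor close to $\omega(a)\cdot k$.
By the twist condition, this is about $R^{d-2+\vs}$ when $\|a\|\simeq R$ and $a$ is
at distance $R^\vs$ from the ray $\omega\cdot k=0$. If we cut off at that
distance, the generator of the conjugation has size $R^{m-d+2-\vs}=R^{\vs-\rho}$.
If a commutator gains $R^{-\vs}$, each step then gains $R^{-\rho}$. Section
\ref{calc} constructs a class of operators with this property.

We take the zone around the $k$-th resonance to have width $\|k\|^{-3}R^\vs$. The
powers of $k$ which this costs are absorbed by the decay of the Fourier
coefficients, and the widths are summable. This gives \eqref{count}.

Finally, at distance $\eta R^\vs$ from a resonance which is present in $V$, the
coefficient $Z_2(a)$ has size $\eta^{-2}R^{m-\rho}$. For small $\eta$ no admissible
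$W_2$ is that large, which leads to Theorem \ref{opt}.

\section{Properties of $h_0$ and $H_0$}

\subsection{The frequency map}

The ratio $\alpha:=\omega_2/\omega_1$ is smooth on $\cC\setminus\{0\}$ and depends
only on the polar angle of $a$.

\begin{lemma}\label{twist}
The derivative of $\alpha$ with respect to the polar angle does not vanish on
$\cC\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $\omega_1>0$ and $\omega\cdot a=d\,h_0>0$, both $L=a_2$ and the polar angle
are regular coordinates on the curve $h_0=1/2\ell$. For $n=2$, $\alpha-\frac12$ is
odd in $L$ by Proposition \ref{BS}. So it suffices to consider $L\ge0$. Put
$w(r):=r^2(1-r^{2\ell})/\ell$ and $L_*^2:=\max w$. For $0<L<L_*$ we have
$\alpha=-\partial_La_r=\Theta/\pi$, where
\[
\Theta=\int_{w(r)>L^2}\big(w(r)/L^2-1\big)^{-1/2}\,\frac{dr}r
\]
is the apsidal angle. It extends smoothly to $[0,L_*]$. Its value at the circular
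orbit $L=L_*$ is $\Theta_*=\pi/\sqrt{2\ell+2}$.

Write $L=L_*e^{-\sigma/2}$ and $\dot\Theta=d\Theta/d\sigma=O(e^{-\sigma/2})$. For
$z>0$ set
\[
\cM(z):=z\int_0^\infty e^{-z\sigma}\Theta\,d\sigma
=\Theta_*+\int_0^\infty e^{-z\sigma}\dot\Theta\,d\sigma .
\]
Fubini's theorem splits $\cM$ into two Beta integrals:
\begin{align}
\cM(z)&=z\int_0^1\Big(\frac{w(r)}{L_*^2}\Big)^z\frac{dr}r
\int_0^\infty\frac{e^{-zu}\,du}{\sqrt{e^u-1}}\notag\\
&=\frac{\sqrt\pi}{2}\,(\ell L_*^2)^{-z}\,
\frac{\Gamma(1+z/\ell)\,\Gamma(z+1/2)}{\Gamma(1+z+z/\ell)} .\label{gamma}
\end{align}
We now argue as in the study of completely monotonic ratios of Gamma functions
(see \cite{KP}). From
$(\log\Gamma)''(z)=\int_0^\infty se^{-zs}(1-e^{-s})^{-1}ds$ we get
$(\log\cM)''=\int_0^\infty e^{-zs}s\,\kappa(s)\,ds$, where
\[
\kappa(s):=\frac1{2\sinh(s/2)}+\frac1{e^{\ell s}-1}-\frac1{e^{\ell s/(\ell+1)}-1}
=\frac{(\ell-1)(2\ell+1)}{24(\ell+1)}\,s+O(s^3).
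\]
With $y=s/2$,
\[
2\kappa=\frac1{\sinh y}
-\frac{\sinh\frac{\ell^2y}{\ell+1}}{\sinh(\ell y)\,\sinh\frac{\ell y}{\ell+1}} .
\]
The pairs $(y,\frac{\ell^2y}{\ell+1})$ and $(\frac{\ell y}{\ell+1},\ell y)$ have
the same product, and the first lies strictly inside the interval spanned by the
second. The function $u\mapsto\log\sinh e^u$ is strictly convex, because
$y\coth y$ increases. Hence $\kappa(s)>0$ for $s>0$.

As $z\to\infty$ we have $\cM\to\Theta_*$ and $\cM'\to0$. Therefore
$-\cM'=\cM\int_0^\infty e^{-zs}\kappa(s)\,ds$. By uniqueness of the Laplace
transform,
\[
\sigma\dot\Theta(\sigma)=\Theta_*\kappa(\sigma)
+\int_0^\sigma\kappa(\sigma-s)\dot\Theta(s)\,ds .
\]
This gives $\dot\Theta(0)=\Theta_*\kappa'(0)>0$. At a first zero of $\dot\Theta$
the right hand side would be positive, so there is no zero. Thus
$d\Theta/dL\neq0$ on $(0,L_*]$.

If $d\Theta/dL$ vanished at $L=0$, then $\dot\Theta=O(e^{-\sigma})$, and $\cM$
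would be holomorphic for ${\rm Re}\,z>-1$. But \eqref{gamma} has a pole at
$z=-1/2$, since $\ell>1$.
\end{proof}

Suppose that $\omega\cdot k=0$ on a ray $\mathfrak r$, with $k\ne0$. Then
$k_2\neq0$, and $k$ is transversal to $\mathfrak r$. Since
$\omega\cdot k=\omega_1(k_1+\alpha k_2)$, in a conic neighborhood of $\mathfrak r$
we have
\begin{equation}\label{nearray}
|\omega(b)\cdot k|\simeq\|b\|^{d-2}\dist(b,\mathfrak r),\qquad
|h_0''(b)[k,k]|\simeq\|b\|^{d-2},
\end{equation}
with constants depending on $k$.

\subsection{The quantum actions}

\begin{lemma}\label{J}
For every real $s$, $J^s\in\Psi^s$, with principal symbol $J(a(x,\xi))^s$.
\end{lemma}

\begin{proof}
Put $K:=H_0^{1/d}$. The operator $A_2^2=-\Delta_{S^{n-1}}+(n-2)^2/4$ lies in
$\Psi^2$ and commutes with $K$. So $P:=A_2^2K^{-2}$ is a self-adjoint element of
$\Psi^0$.

Write $\hbar=1/J(a)$ and $c=\hbar^2a_2^2$. By Proposition \ref{BS} and Borel's
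lemma, $K$ acts on $\cE_a$ as $\hbar^{-1}q(c,\hbar)+O(\hbar^\infty)$, with $q$
smooth and $q(c,0)=e_0(c)^{1/d}$. Hence $(P,K^{-1})$ acts as $(c/q^2,\hbar/q)$, up
to $O(\hbar^\infty)$. This map of $(c,\hbar)$ is a diffeomorphism near
$[0,1]\times\{0\}$. Indeed $(c\,e_0^{-2/d})'$ has the sign of
$d\,e_0-2ce_0'=\frac12J(a)^{1-d}\omega_1>0$.

Inverting the map and expanding gives smooth functions $g_i$ such that
$J^s-\sum_{i<N}K^{s-i}g_i(P)$ has order $s-N$ for all $N$. The function $g_0$ comes
from inverting the classical relation. Now apply (P1) and (P2).
\end{proof}

The next lemma is proved in Appendix \ref{app}. We denote by $\bar f(a)$ the mean
of $f$ on the level set of the classical actions, for the probability measure
invariant under the rotations and the flow of $h_0$.

\begin{lemma}\label{diag}
\begin{enumerate}
\item If $F\in\Psi^\mu$ has symbol $f$, then
$\Tr(\Pi_aF)/\dim\cE_a=\bar f(a)+O(\|a\|^{\mu-1})$.
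\item If $n=2$, there are continuous linear maps $\sigma_r:\Psi^0\to S_1^{-r}$
such that, for all $N$,
\[
\la\psi_a,F\psi_a\ra=\sum_{r<N}\sigma_r(F)(a)+O(\|a\|^{-N}).
\]
The constant in the remainder is bounded by a seminorm of $F$.
\end{enumerate}
\end{lemma}

\section{Fourier expansions and pseudodifferential calculus}\label{calc}

An operator $F$ \emph{has mode} $k\in\Z^2$ if $F\Pi_a=\Pi_{a+k}F\Pi_a$ for all $a$.
In this case $f(A)F=Ff(A+k)$ for every function $f$.

\subsection{An algebra invariant under the flow of the actions}

For $n\geq3$ conjugation by $e^{\im\tau A_2}$ does not preserve $\Psi^0$, so we
enlarge this algebra. In the next lemma and afterwards, seminorms refer to
elements of $\fB$, and identities refer to the operators which represent them.

\begin{lemma}\label{B}
There is a Fr\'echet $*$-algebra $\fB$, continuously represented by bounded
operators on $L^2(\R^n)$, with the following properties.
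\begin{enumerate}
\item Every operator in $\Psi^0$ comes from an element of $\fB$.
\item There are linear maps $F\mapsto F_k$ of $\fB$ with
$F_k=\sum_a\Pi_{a+k}F\Pi_a$. For every $N$, the maps $F\mapsto\la k\ra^NF_k$,
$k\in\Z^2$, are equicontinuous.
\item There are continuous bilinear maps $C_1,C_2:\fB\times\fB\to\fB$ with
\[
[F,F']=C_1(F,F')J^{-1}+C_2(F,F')A_2^{-1}.
\]
For $n=2$ the last term is absent.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=2$ take $\fB=\Psi^0$. Here $A_1,A_2\in\Psi^1$ by Lemma \ref{J}. Item 3
follows from (P1), and item 2 is proved as below.

Let $n\ge3$ and $\G=SO(n)$, and let $\pi$ be the action of $\G$ on $L^2(\R^n)$.
Define an isometry
\[
\iota:L^2(\R^n)\to L^2(\G)\otimes L^2(\R^n),\qquad (\iota u)(g):=\pi(g)u .
\]
Its range consists of the vectors fixed by the representation
$(\varrho(g')U)(g):=\pi(g')U(g'^{-1}g)$. Normalize the bi-invariant Laplacian
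$\Delta_\G$ so that $\pi$ maps it to $\Delta_{S^{n-1}}$. Put
$B:=(-\Delta_\G+(n-2)^2/4)^{1/2}$, a positive elliptic operator in $\Psi^1(\G)$.
Then
\begin{equation}\label{inter}
(B\otimes1)\iota=\iota A_2,\qquad (1\otimes J)\iota=\iota J .
\end{equation}
Let $\fB$ consist of the elements of the completed projective tensor product
$\Psi^0_{1,0}(\G)\hat\otimes\Psi^0$ which are fixed under conjugation by $\varrho$.
They preserve the range of $\iota$. Hence $F\mapsto\iota^*F\iota$ is a continuous
$*$-representation.

1. If $F\in\Psi^0$, the function $g\mapsto\pi(g)F\pi(g)^{-1}$ belongs to
$C^\infty(\G;\Psi^0)=C^\infty(\G)\hat\otimes\Psi^0$. Multiplication by this
function is an element of $\fB$ which is represented by $F$.

2. Let $F(\vf)$ be the conjugate of $F$ by
$e^{\im(\vf_2-\vf_1/2)B}\otimes e^{\im\vf_1J/2}$. By (P3) in each factor, these
conjugations are locally equicontinuous on $\fB$. They are smooth in $\vf$, since
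commutation with $B$ or $J$ is continuous on operators of order zero. By
\eqref{inter}, $F(\vf)$ is represented by $e^{\im\vf\cdot A}Fe^{-\im\vf\cdot A}$,
which is $2\pi$-periodic. Choose $\zeta\in C_c^\infty(\R^2)$ whose translates by
$2\pi\Z^2$ sum to $1/4\pi^2$, and put
\[
F_k:=\int\zeta(\vf)e^{-\im k\cdot\vf}F(\vf)\,d\vf .
\]
Integration by parts gives the decay in $k$.

3. We have
$[Q\otimes F,Q'\otimes F']=Q'Q\otimes[F,F']+[Q,Q']\otimes FF'$. On such pairs put
\[
C_1:=Q'Q\otimes[F,F']J,\qquad C_2:=[Q,Q']B\otimes FF'.
\]
These maps extend continuously to the tensor product. They commute with
conjugation by $\varrho$, so they preserve $\fB$. The identity follows from
\eqref{inter}.
\end{proof}

\subsection{A class of operators}

\begin{definition}
$\cF^\mu$ is the space of countable sums $\sum_iF_if_i(A)$, where $F_i\in\fB$ has a
mode $k_i$, $f_i\in S^\mu_\vs$, and
\[
\sum_i\la k_i\ra^Nq(F_i)\,q'(f_i)<\infty
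\]
for all $N$ and all seminorms $q$ of $\fB$ and $q'$ of $S^\mu_\vs$. For $n\ge3$ such
a sum is \emph{localized} if
$|a_2+k_{i,2}/2|\ge\frac12\la a+k_i/2\ra^\vs$ on the support of each $f_i$. For $n=2$
every sum is called localized.
\end{definition}

By Lemma \ref{B}(2), $Ff(A)\in\cF^\mu$ for all $F\in\fB$ and $f\in S^\mu_\vs$. In
particular $V=(VJ^{-m})J^m\in\cF^m$. Every $F\in\cF^\mu$ satisfies
\begin{equation}\label{matrix}
\|\Pi_{a+k}F\Pi_a\|\le C_N\la k\ra^{-N}\la a\ra^\mu\qquad\text{for all }N,
\end{equation}
and any operator satisfying \eqref{matrix} has order $\mu$.

\begin{lemma}\label{comm}
If $G\in\cF^\nu$ is localized and $Y\in\cF^\mu$, then
$[G,Y]\in\cF^{\mu+\nu-\vs}$.
\end{lemma}

\begin{proof}
Let $Fg(A)$ be a term of $G$ of mode $k$, and $F'f(A)$ a term of $Y$ of mode $k'$.
Then
\begin{align}
[Fg(A),F'f(A)]={}&[F,F']\,g(A+k')f(A)\notag\\
&+F'F\,\big(g(A+k')f(A)-g(A)f(A+k)\big).\label{commform}
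\end{align}
By the mean value theorem and Peetre's inequality, the function in the second line
lies in $S_\vs^{\mu+\nu-\vs}$. Its seminorms are bounded by seminorms of $f$ and $g$
times a power of $\la k\ra\la k'\ra$.

In the first line insert Lemma \ref{B}(3). The factor $J^{-1}$ is given by a symbol
in $S_1^{-1}$. For $n\ge3$ write $A_2^{-1}=r(A_2)$, where $r$ is smooth and
$|r^{(j)}(y)|\lesssim\la y\ra^{-1-j}$. On the support of $g(\cdot+k')$ we have
$\la a_2\ra\gtrsim(\la k\ra\la k'\ra)^{-2}\la a\ra^\vs$. So
$r(a_2)g(a+k')f(a)\in S_\vs^{\mu+\nu-\vs}$, again with polynomial bounds in $k$ and
$k'$. Expand $C_1(F,F')$ and $C_2(F,F')$ into modes, and sum over all pairs of
terms.
\end{proof}

\section{The normal form lemma}

By Proposition \ref{BS} and Borel's lemma, there is a real $h\in S^d_1$ such that
$H_0-h(A)$ has order $-\infty$, and $h-h_0$ satisfies the estimates of $S_1^{d-1}$
in $\cC\cap\{\|a\|\geq1\}$. Put
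\[
\delta:=d-2+\vs,\qquad D_k(a):=h(a+k)-h(a).
\]
Fix an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Set
$\theta_0:=0$. For $k\neq0$, with $b=a+k/2$, set
\[
\theta_k(a):=(1-\chi)\Big(\frac{\|k\|^2D_k(a)}{\la b\ra^\delta}\Big)\,
(1-\chi)\Big(\frac{b_2}{\la b\ra^\vs}\Big),
\]
the second factor being omitted if $n=2$. Note that
\begin{equation}\label{sym}
\theta_{-k}(a+k)=\theta_k(a),\qquad D_{-k}(a+k)=-D_k(a).
\end{equation}

\begin{lemma}\label{cut}
For $k\ne0$ we have $\theta_k\in S^0_\vs$ and $\theta_k/D_k\in S_\vs^{-\delta}$. Each
seminorm is bounded by a power of $\la k\ra$.
\end{lemma}

\begin{proof}
The two arguments of $\chi$ lie in $S_1^{1-\vs}$, with polynomial bounds in $k$. So
their derivatives of order $j\ge1$ are $O(\la a\ra^{1-\vs-j})=O(\la a\ra^{-\vs j})$.
By the chain rule, their composition with a function whose derivatives of all
orders are bounded lies in $S^0_\vs$. Apply this to $1-\chi(y)$ and to
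$(1-\chi(y))/y$.
\end{proof}

\begin{lemma}[Normal form]\label{NF}
There are symmetric operators $Z_j\in\cF^{m-(j-1)\rho}$, $j\geq1$, such that
\begin{equation}\label{supp}
\Pi_{a+k}Z_j\Pi_a=0\qquad\text{whenever }\theta_k(a)=1,
\end{equation}
with the following property. For every $N$ and $t\in[0,1]$ there is a unitary
operator $U$, bounded with its inverse on each $\cH^s$, such that
\[
UH(t)U^{-1}=H_0+\sum_{j=1}^Nt^jZ_j+R_N,
\]
where $R_N$ has order $m-N\rho$, uniformly in $t$. The blocks
$Z_j(a):=\Pi_aZ_j\Pi_a$ satisfy $Z_1(a)=\Pi_aV\Pi_a$ and
\begin{equation}\label{Z2}
Z_2(a)=-\sum_{k\ne0}\frac{\theta_k(2-\theta_k)}{D_k}(a)\,T_k(a),\qquad
T_k(a):=\Pi_aV\Pi_{a+k}V\Pi_a .
\end{equation}
\end{lemma}

\begin{proof}
We first solve the homological equation. Given a symmetric
$Y=\sum_iF_if_i(A)\in\cF^\mu$, put
\[
G:=\sum_{k_i\neq0}F_i\,\Big(\frac{\theta_{k_i}f_i}{D_{k_i}}\Big)(A),\qquad
Z:=\sum_iF_i\,\big((1-\theta_{k_i})f_i\big)(A).
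\]
By Lemma \ref{cut}, $G\in\cF^{\mu-\delta}$ is localized and $Z\in\cF^\mu$. Since
$[F_i,h(A)]=-F_iD_{k_i}(A)$, we have $[G,h(A)]+Y=Z$. The blocks of $G$ and $Z$ from
$a$ to $a+k$ are those of $Y$, multiplied by $\theta_k(a)/D_k(a)$ and
$1-\theta_k(a)$ respectively. So \eqref{sym} shows that $G$ is skew-symmetric and
$Z$ is symmetric. Also $Z$ satisfies \eqref{supp}.

Now let $G=\sum_jt^jG_j$ be a formal series. The coefficient of $t^j$ in
$e^{\ad_G}(h(A)+tV)$ is $[G_j,h(A)]+Y_j$. Here $Y_1=V$, and for $j\geq2$, $Y_j$ is a
real linear combination of terms
\begin{align*}
&\ad_{G_{j_1}}\cdots\ad_{G_{j_r}}V,&&j_1+\dots+j_r=j-1,\\
&\ad_{G_{j_1}}\cdots\ad_{G_{j_r}}h(A),&&j_1+\dots+j_r=j,\quad r\ge2 .
\end{align*}
Define $G_j$ and $Z_j$ recursively by solving the homological equation with
$Y=Y_j$. We claim that $Y_j\in\cF^{m-(j-1)\rho}$. This is true for $j=1$. If it is
true for some $j$, then $Z_j$ and $[G_j,h(A)]$ lie in the same class. Moreover
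$G_j\in\cF^{\vs-j\rho}$, because $m-\delta=\vs-\rho$. By Lemma \ref{comm},
$\ad_{G_j}$ then lowers the order by $j\rho$. The claim follows by induction.

Fix $N$ and let now $G:=\sum_{j\le N}t^jG_j$. It has order less than $1$, and by
\eqref{matrix} $[J^s,G]$ has order at most $s$. By Nelson's commutator theorem and
the usual energy estimate, $e^{\tau G}$ is a unitary group, bounded on each $\cH^s$
for $|\tau|\le1$. Take $U=e^G$ and apply Taylor's formula of order $N$ to
$e^{\tau G}(h(A)+tV)e^{-\tau G}$. The terms of degree greater than $N$ in $t$ lie in
$\cF^{m-N\rho}$. So does $\ad_G^{N+1}(h(A)+tV)$, whose conjugates form the integral
remainder. The difference $H_0-h(A)$ is absorbed in $R_N$.

Finally, $\theta_0=0$ gives $Z_j(a)=\Pi_aY_j\Pi_a$. We have
\[
Y_2=[G_1,V]+\tfrac12[G_1,[G_1,h(A)]]=\tfrac12[G_1,V+Z_1],
\]
and the diagonal block of this operator is \eqref{Z2}.
\end{proof}

\section{Spectral result}

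Put $\epsilon:=\frac15\min\{\vs,1-\vs\}$ and fix a large $R_0$. Let $\Omega$ be the
set of $a\in\Lambda$ such that $\|a\|\ge R_0$, such that $a_2\ge2\|a\|^\vs$ if
$n\ge3$, and such that
\begin{equation}\label{nonres}
|\omega(a)\cdot k|\ge2\|k\|^{-2}\|a\|^\delta
\end{equation}
for all $k\in\Z^2$ with $0<\|k\|\le\|a\|^\epsilon$. For these $k$,
\begin{equation}\label{Dk}
D_k(a)=\omega(a)\cdot k+O(\|k\|^2\|a\|^{d-2}).
\end{equation}
Since $4\epsilon<\vs$, condition \eqref{nonres} makes the first factor of
$\theta_k(a)$ equal to $1$ if $R_0$ is large. Hence
\begin{equation}\label{one}
\theta_k(a)=1\qquad\text{for }a\in\Omega,\quad0<\|k\|\le\|a\|^\epsilon .
\end{equation}

\begin{lemma}\label{compare}
On the closed span of any family of spaces $\cE_a$, let $T_0$ and $T_1$ be sums of
$H_0$ and symmetric operators of order $m$. If $T_1-T_0$ has order $\mu<d$, then
\[
|{\rm eig}_i(T_1)-{\rm eig}_i(T_0)|\le C\la{\rm eig}_i(T_0)\ra^{\mu/d}.
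\]
\end{lemma}

\begin{proof}
The operators $T_\tau:=T_0+\tau(T_1-T_0)$ form an analytic self-adjoint family,
bounded below and with compact resolvent. Let $T_\tau u=\lambda u$ with
$\|u\|_0=1$. Then $\|u\|_d\lesssim\la\lambda\ra$. From $T_\tau^qu=\lambda^qu$ we also
get $\|u\|_{-qd}\lesssim\la\lambda\ra^{-q}$ for every integer $q\geq0$. By
interpolation, $\|u\|_s\lesssim\la\lambda\ra^{s/d}$ for $s\le d$. Along an analytic
branch,
\[
|d\lambda/d\tau|=|\la u,(T_1-T_0)u\ra|\lesssim\|u\|_{\mu/2}^2
\lesssim\la\lambda\ra^{\mu/d}.
\]
The ordered eigenvalues follow such branches piecewise, so we can integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, items 2 and 3]
Let $Z_j'$ be obtained from $Z_j$ by deleting the blocks from $a$ to $a+k$ with
$\|k\|>\min\{\|a\|,\|a+k\|\}^\epsilon$. By \eqref{matrix}, $Z_j-Z'_j$ has order
$-\infty$. By \eqref{supp} and \eqref{one}, $Z_j'$ commutes with $\Pi_a$ for
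$a\in\Omega$.

Let $P_j$ be the projector on $\{\|a\|\ge R_j\}$. If $R_j\to\infty$ fast enough, the
operator
\[
T:=H_0+\sum_{j\geq1}t^jP_jZ_j'P_j
\]
differs from $H_0+\sum_{j\le N}t^jZ_j$ by an operator of order $m-N\rho$, for every
$N$ and uniformly in $t$. Lemmas \ref{NF} and \ref{compare}, applied for every $N$,
give
\begin{equation}\label{HT}
{\rm eig}_i(H(t))={\rm eig}_i(T)+O\big(\la{\rm eig}_i(T)\ra^{-\infty}\big).
\end{equation}
It therefore suffices to label the eigenvalues of $T$.

For $a\in\Omega$ the space $\cE_a$ reduces $T$, and we give the labels $(a,i)$ to
the eigenvalues of $T|_{\cE_a}$. This restriction equals
$\lambda^0_a+\sum_{j\le N}t^jZ_j(a)+O(\|a\|^{m-N\rho})$, so Weyl's inequality gives
\eqref{exp}. On the orthogonal complement of these spaces we match the ordered
eigenvalues of $T$ with those of $H_0$. Lemma \ref{compare} with $\mu=m$ gives the
bound $C\|a\|^m$ there. This proves item 2.

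For $n=2$ write $Z_j=\sum_iF_if_i(A)$ with $F_i\in\Psi^0$. Then
$Z_j(a)=\sum_i\la\psi_a,F_i\psi_a\ra f_i(a)$. By Lemma \ref{diag}(2), this has an
asymptotic expansion whose $r$-th term is
$\sum_i\sigma_r(F_i)f_i\in S_\vs^{m-(j-1)\rho-r}$. Let $z_j$ be the real part of a
Borel sum of these terms.
\end{proof}

In the plane the same operator $T$ reduces the unstable eigenvalues to one
dimensional problems. Compare \cite{BLMres} for tori and the partition of
\cite{BL22}.

\begin{proposition}\label{blocks}
Let $n=2$. There is a partition of $\Lambda$ into finite sets $I$, in which the
points of $\Omega$ are singletons, with the following properties. All but finitely
many $I$ lie on a segment of length $O(\|a\|^\vs)$, $a\in I$. The labelling in
Theorem \ref{main} can be chosen so that $\{\lambda_a(t)\}_{a\in I}$ is the spectrum
of the compression of $H_0+\sum_{j\le N}t^jZ_j$ to $\bigoplus_{a\in I}\cE_a$, up to
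$O(\|a\|^{m-N\rho})$, for every $I$ and $N$.
\end{proposition}

\begin{proof}
Join $a$ to $a+k$ if $0<\|k\|\le\min\{\|a\|,\|a+k\|\}^\epsilon$ and
$\theta_k(a)\ne1$. Let the sets $I$ be the components of this graph. They reduce
$T$. At a large vertex $a$, every edge $k$ violates \eqref{nonres}. Two nonparallel
edges would give $\|\omega(a)\|\le4\|a\|^{\delta+\epsilon}$, which is impossible
because $\delta+\epsilon<d-1$.

So a path through large vertices stays on a line, with a unit direction $e$
satisfying $|\omega(a)\cdot e|\lesssim\|a\|^\delta$ at each vertex. By Lemma
\ref{twist}, its vertices are within $O(\|a\|^\vs)$ of one ray. The line is
uniformly transversal to this ray, because $\omega\cdot a\simeq\|a\|^d$. This bounds
the diameter of the path. Now order the eigenvalues within each block, and use
\eqref{HT} and Weyl's inequality.
\end{proof}

\section{Cardinality estimates}

\subsection{The upper bound}

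\begin{proof}[Proof of Theorem \ref{main}, item 1]
Suppose that $R_0\le\|a\|\le R$ and that $a$ violates \eqref{nonres} for some $k$.
Then $|k_1+\alpha(a)k_2|\lesssim\|k\|^{-2}\|a\|^{\vs-1}$. As $R_0$ is large and
$\alpha$ is bounded, this forces $|k_2|\simeq\|k\|$. Hence
\[
|\alpha(a)+k_1/k_2|\lesssim\|k\|^{-3}\|a\|^{\vs-1}.
\]
By Lemma \ref{twist}, $a$ is within distance $C\|k\|^{-3}R^\vs$ of the ray of $\cC$
on which $\alpha$ is closest to $-k_1/k_2$. This strip contains
$O(R(1+\|k\|^{-3}R^\vs))$ labels of norm at most $R$. Summing over
$0<\|k\|\le R^\epsilon$ gives $O(R^{1+2\epsilon}+R^{1+\vs})=O(R^{1+\vs})$ labels.

The condition $a_2\ge2\|a\|^\vs$ removes $O(R^{1+\vs})$ more. Since
$\dim\cE_a\lesssim R^{n-2}$, we obtain \eqref{count}.
\end{proof}

\subsection{The lower bound}

Let $V$ be resonant, with resonant ray $\mathfrak r$ and $\hat v_{k_*}\ne0$. Let
$k_0$ be a primitive vector parallel to $k_*$, and let $\pm$ be the sign of
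$h_0''[k_0,k_0]$ on $\mathfrak r$.

Choose $\vs'<\vs$ satisfying \eqref{par}, so close to $\vs$ that the corresponding
parameters satisfy $2\rho'>\rho$ and $\epsilon'<1-\vs$. In this subsection $\Omega$,
$\theta_k$, $Z_j$ and $\lambda_{a,i}$ are those constructed for $\vs'$. For a fixed
$\eta>0$ and $R\to\infty$, consider
\[
\Sigma:=\{b\in\Lambda:\ R/2\le\|b\|\le R,\quad
\eta R^\vs\le\dist(b,\mathfrak r)\le2\eta R^\vs\}.
\]
It has $\simeq\eta R^{1+\vs}$ points, and $\dim\cE_b\simeq R^{n-2}$ for each of them.

\begin{lemma}\label{large}
There is $c_1>0$, independent of $\eta$, such that for large $R$ the following
holds. The set $\Sigma$ is contained in $\Omega$. For $b\in\Sigma$, at least
$c_1\dim\cE_b$ eigenvalues of $\pm Z_2(b)$ are larger than
$c_1\eta^{-2}R^{m-\rho}$.
\end{lemma}

\begin{proof}
Let $b\in\Sigma$ and $0<\|k\|\le\|b\|^{\epsilon'}$. If $k=jk_0$, then
$|\omega(b)\cdot k|\simeq|j|\eta R^{d-2+\vs}$ by \eqref{nearray}. If $k$ is not
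parallel to $k_0$, then $|\det(k,k_0)|\ge1$ gives $|\omega\cdot k|\gtrsim R^{d-1}$
at the point of $\mathfrak r$ nearest to $b$. The same bound holds at $b$, since
$\vs+\epsilon'<1$. Hence $b\in\Omega$.

By \eqref{matrix} the terms of \eqref{Z2} with $\|k\|>\|b\|^{\epsilon'}$ are
negligible. In the others $\theta_k=1$. Group them in pairs:
\begin{equation}\label{pair}
-\frac{T_k}{D_k}-\frac{T_{-k}}{D_{-k}}
=-\frac{D_k+D_{-k}}{D_kD_{-k}}\,T_k+\frac{T_k-T_{-k}}{D_{-k}} .
\end{equation}
Let $V_k$ be the component of $V$ of mode $k$. Then $T_k=\Pi_bV_k^*V_k\Pi_b\ge0$ and
$T_k-T_{-k}=\Pi_b[V_{-k},V_k]\Pi_b$. Apply \eqref{commform} with $f(A)=g(A)=J^m$, and
recall that $b_2\simeq R$ if $n\ge3$. This gives, for all $N$,
\[
\|T_k\|\lesssim\la k\ra^{-N}R^{2m},\qquad
\|T_k-T_{-k}\|\lesssim\la k\ra^{-N}R^{2m-1}.
\]
We also have $D_k+D_{-k}=h_0''(b)[k,k]+O(\|k\|^3R^{d-3})$, and \eqref{Dk}.

The pairs not parallel to $k_0$ therefore contribute $O(R^{2m-d})$ in total. For
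$k=jk_0$, the last terms in \eqref{pair} contribute
$O(\eta^{-1}R^{2m-d+1-\vs})$ in total. Both quantities are $o(R^{m-\rho})$, because
$m-\rho=2m-d+2-2\vs$. For $k=jk_0$ the coefficient of $T_k$ in \eqref{pair} is
\[
(1+o(1))\frac{h_0''(b)[k_0,k_0]}{(\omega(b)\cdot k_0)^2}.
\]
It has the sign $\pm$ for every $j$, and size $\simeq\eta^{-2}R^{-m-\rho}$. Keeping
only the pair $\{k_*,-k_*\}$, we obtain
\begin{equation}\label{lower}
\pm Z_2(b)\ge c\,\eta^{-2}R^{-m-\rho}\,T_{k_*}(b)-o(R^{m-\rho}).
\end{equation}

It remains to bound $T_{k_*}(b)$ from below. For $n=2$ put $\tilde A:=A$. For $n\ge3$
put $\tilde A_2:=Jg(A_2^2J^{-2})$ and $\tilde A_1:=(J-\tilde A_2)/2$, where $g$ is
smooth and equals the square root outside a small neighborhood of $0$. Then
$\tilde A_i\in\Psi^1$, and $\tilde A=A$ on the spaces $\cE_a$ with $a$ in a conic
neighborhood of $\mathfrak r$. By (P3),
\[
\tilde V:=\frac1{4\pi^2}\int_{[0,2\pi]^2}e^{-\im k_*\cdot\vf}\,
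e^{\im\vf\cdot\tilde A}Ve^{-\im\vf\cdot\tilde A}\,d\vf\in\Psi^m,
\]
and over that neighborhood its principal symbol has modulus $|\hat v_{k_*}|$. By
\eqref{matrix}, $(\tilde V-V_{k_*})\Pi_b=O(R^{-\infty})$.

The mean of $|\hat v_{k_*}|^2$ on a level set of the actions is continuous and
homogeneous of degree $2m$, and it is positive on $\mathfrak r$. So Lemma
\ref{diag}(1), applied to $\tilde V^*\tilde V$, gives
$\Tr T_{k_*}(b)\gtrsim R^{2m}\dim\cE_b$. Since $0\le T_{k_*}(b)\lesssim R^{2m}$, a
fixed proportion of its eigenvalues are $\gtrsim R^{2m}$. The lemma follows from
\eqref{lower} and the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
It is enough to treat $R=2^q$. Choose $N'$ with $m-N'\rho'<-N_0$. By Lemma
\ref{large}, there are $\gtrsim\eta R^{n-1+\vs}$ pairs $(b,i)$ with $b\in\Sigma$ and
$\pm{\rm eig}_i(Z_2(b))\ge c_1\eta^{-2}R^{m-\rho}$. For each of them and large $R$,
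Theorem \ref{main} gives $|\lambda_{b,i}(t)-Q(t)|\le R^{-N_0}$, where
\[
Q(t):=\lambda_b^0+{\rm eig}_i\Big(\sum_{j\le N'}t^jZ_j(b)\Big).
\]
We compare $Q$ with the functions
\[
P(t):=\lambda_a^0+{\rm eig}_{i'}\Big(\sum_{j\le N}t^jW_j(a)\Big).
\]
Only labels with $\|a\|\simeq R$ can give $|Q-P|\le1$. So there are $O(R^{2n})$ pairs
$(Q,P)$ to consider. Below, $C$ depends on the bound for $W_2$, but not on $\eta$ or
$N$, provided $R$ is large. Recall that $\|Z_j(b)\|=o(R^{m-\rho})$ for $j\ge3$,
because $2\rho'>\rho$.

If $n=2$, then $Q$ and $P$ are polynomials, and on $[0,1]$
\[
\pm Q''\ge c_1\eta^{-2}R^{m-\rho},\qquad |P''|\le CR^{m-\rho}.
\]

If $n\ge3$, then $V$ reverses parity, while each $\cE_a$ has a fixed parity. Hence
$Z_1=0$. So $Q=\lambda_b^0+t^2\mu(t)$, where $\mu(0)={\rm eig}_i(Z_2(b))$ and $\mu$
has Lipschitz constant $o(R^{m-\rho})$. As $W_1=0$, the function $P$ has a similar
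form. Therefore, almost everywhere,
\[
\pm Q'(t)\ge c_1\eta^{-2}R^{m-\rho}\,t,\qquad|P'(t)|\le CR^{m-\rho}\,t .
\]

Fix $\eta$ with $c_1\eta^{-2}\ge C+1$. In the first case
$\pm(Q-P)''\ge R^{m-\rho}$, and in the second $\pm(Q-P)'\ge R^{m-\rho}t$. In both
cases
\[
\big|\{t\in[0,1]:|Q(t)-P(t)|\le2R^{-N_0}\}\big|\lesssim R^{-(N_0+m-\rho)/2}
=R^{-2n-1}.
\]
The union of these sets over all pairs has measure $O(R^{-1})$, which is summable
over $R=2^q$. By the Borel--Cantelli lemma, almost every $t$ lies in only finitely
many of the unions. For such $t$ and large $R$, each selected eigenvalue
$\lambda_{b,i}(t)\simeq R^d$ is at distance greater than $R^{-N_0}$ from every
$P(t)$.
\end{proof}

\appendix
\section{Proofs of Proposition \ref{BS} and Lemma \ref{diag}}\label{app}

We deform the harmonic oscillator into $H_0$. For $s\in[0,1]$ put
\[
u_s(X):=(1-s)\frac X2+s\frac{X^\ell}{2\ell},\qquad
h^s:=\frac{\|\xi\|^2}2+u_s(\|x\|^2),\qquad H^s:=\Op_\hbar(h^s),
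\]
where $\Op_\hbar$ is the semiclassical Weyl quantization. The dilation
$x\mapsto\hbar^{1/(\ell+1)}x$ turns $\hbar^dH_0$ into $H^1$.

Fix a compact interval $I\subset(0,\infty)$. Since $u_s\ge(X-1)/2$, the Agmon and
elliptic estimates \cite{Zwo} hold uniformly in $s$. Thus an eigenfunction of $H^s$
with eigenvalue $E\in I$ decays exponentially at infinity, and is microlocalized on
$\{h^s=E\}$ up to $O(\hbar^\infty)$.

\begin{lemma}\label{avg}
Let $f\in C_c^\infty(\R^{2n})$ be $O(n)$-invariant. There are smooth functions
$M_rf(s,E,c)$, depending linearly and continuously on $f$, with the following
property. If $\|\psi\|=1$, $H^s\psi=E\psi$ and $\hbar^2A_2^2\psi=c\psi$, with
$E\in I$ and $c\le4$, then
\[
\la\psi,\Op_\hbar(f)\psi\ra=\sum_{r<N}\hbar^rM_rf(s,E,c)+O(\hbar^N).
\]
The remainder is uniform in $s$ and controlled by a seminorm of $f$. When $h^s$ has
an orbit with energy $E$ and $|L|^2=c$, $M_0f$ is the time average of $f$ along it.
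For $n=2$ the same holds for $SO(2)$-invariant $f$, with $c$ replaced by the
eigenvalue of $\hbar A_2$.
\end{lemma}

\begin{proof}
Put $X=\|x\|^2$, $Y=x\cdot\xi$ and $W(X):=2X(u_s(X)-E)$. On $\{h^s=E\}$,
\[
|L|^2=-Y^2-W(X),\qquad\dot X=2Y,\qquad\dot Y=-W'(X).
\]
On $X\ge0$ the function $W'$ increases from $-2E$ and has one zero $X_*$, which is
simple. So $y:={\rm sign}(X-X_*)\sqrt{W(X)-W(X_*)}$ is a smooth coordinate, smooth
also in $(s,E)$. The energy surface is mapped by $(y,Y)$ onto a closed disc. There
$|L|^2=-W(X_*)-y^2-Y^2$, and the flow is a rotation with angular speed
$2y'(X)>0$.

Where $x\ne0$, an invariant function equals its value at the point
\[
\big(X^{1/2}{\bf e}_1,\ X^{-1/2}(Y{\bf e}_1+|L|{\bf e}_2)\big),
\]
and this value is even in $|L|$. A similar formula holds where $\xi\neq0$. By
Whitney's theorem on even functions, $f$ is thus a smooth function on the closed
disc, depending smoothly on $(s,E)$.

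Let $\la\cdot\ra$ be the mean over the polar angle of the disc, and put
$f^*:=\la f/y'\ra/\la1/y'\ra$. This is the time average of $f$. By Whitney's theorem
again, it is a smooth function of $(s,E,|L|^2)$, and we extend it smoothly by a
fixed linear extension operator. The function $(f-f^*)/2y'$ has zero mean, so it is
the angular derivative of a smooth function on the disc. Hence
$f=f^*(s,h^s,|L|^2)+\{h^s,g\}$ near $\{h^s\in I\}$, with $g$ smooth and invariant.
By Taylor's formula, near the same set,
\begin{equation}\label{div}
f=f^*(s,E,c)+\{h^s,g\}+(h^s-E)q_1+(|L|^2-c)q_2 .
\end{equation}
After a cutoff, $g,q_1,q_2$ are invariant, compactly supported, and smooth in the
parameters $(s,E,c)$.

The three operators
\[
[H^s,\Op_\hbar(g)],\qquad\Op_\hbar(q_1)(H^s-E),\qquad
\Op_\hbar(q_2)(\hbar^2A_2^2-c)
\]
have zero expectation in $\psi$. Their symbols are finite Moyal sums, since $H^s$
and $A_2^2$ have polynomial symbols. So \eqref{div} gives
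\[
\la\psi,\Op_\hbar(f)\psi\ra=f^*(s,E,c)+\hbar\la\psi,\Op_\hbar(f_1)\psi\ra
+O(\hbar^\infty).
\]
Here $f_1$ is invariant, compactly supported, polynomial in $\hbar$ and smooth in
$(s,E,c)$. Iterate. Every step is linear and continuous in $f$.

Let $n=2$ and let $f$ be $SO(2)$-invariant. Its odd part under a reflection vanishes
on $\{L=0\}$. So away from the origin $f=f_++Lf_-$, with $f_\pm$ smooth and
$O(2)$-invariant. This gives \eqref{div} with $L$ in place of $|L|^2$, and the
iteration is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BS}]
Let $a\in\Lambda$, $\hbar=1/J(a)$ and $c=\hbar^2a_2^2\in[0,1]$. Let $E(s)$ be the
eigenvalue of $H^s$ with the quantum numbers $(p,l)$ of $a$. It is a simple
eigenvalue of the radial problem, analytic for $s>0$, and continuous at $s=0$ by the
min-max principle. We have $E(1)=\hbar^d\lambda^0_a$, and the spectrum of the
harmonic oscillator gives $E(0)=1$.

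As long as $E(s)\in I$, the Hellmann--Feynman formula and Lemma \ref{avg} give
\begin{equation}\label{ode}
E'(s)=\sum_{r<N}\hbar^rM_rf(s,E(s),c)+O(\hbar^N).
\end{equation}
Here $f$ is $\partial_su_s(\|x\|^2)$, cut off outside a large ball of $\R^{2n}$.

Let $a_r^s(E,c)$ be the radial action of $h^s$. Differentiating its defining integral
gives $\partial_sa_r^s+(M_0f)\,\partial_Ea_r^s=0$. For $s=0$ we have
$E=2a_r^0+\sqrt c$. So the solution $E^0(s)$ of $E'=M_0f$ with $E^0(0)=1$ is
characterized by $2a^s_r(E^0(s),c)+\sqrt c=1$. This holds for $0<c<1$, and at the
endpoints by continuity. The values of $E^0$ lie in a compact subset of
$(0,\infty)$, and we take $I$ to contain it in its interior.

By Gronwall's lemma $E(s)=E^0(s)+O(\hbar)$, so $E(s)$ stays in $I$ for small $\hbar$.
For the same reason, $E(s)$ is within $O(\hbar^N)$ of the solution of \eqref{ode}
without the remainder. That solution is smooth in $(c,\hbar)$. Its Taylor expansion
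in $\hbar$ at $s=1$ defines the functions $e_i(c)$, and $e_0(c)=E^0(1)$ is the value
of $h_0$ at $J(a)=1$, $a_2^2=c$. Homogeneity gives the formula for $h_0$.

Finally, $\omega_1$ is the frequency of the motion in the disc. It is bounded above
and below on the energy surface, because the angular speed $2y'$ is.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diag}]
The trace is unchanged if we average $F$ over $O(n)$, or over $SO(2)$ when $n=2$. Let
$\hbar=2^{-q}$ and $1/2\le\hbar J(a)\le2$. After the dilation, $\hbar^\mu F$ becomes
$\Op_\hbar(f_q)$. The family $f_q$ is bounded in $C^\infty$ on compact subsets of
$\R^{2n}\setminus\{0\}$. By microlocalization we may cut it off to a fixed
neighborhood of $\{h^1\in I\}$.

Apply Lemma \ref{avg} with $s=1$ and $E=\hbar^d\lambda_a^0$. For item 1 take $N=1$
and use $E=\hbar^dh_0(a)+O(\hbar)$. For item 2 use $E=\hbar^dh(a)+O(\hbar^\infty)$,
with $h$ the Borel sum of the expansion of $\lambda_a^0$. Let $\beta_q\in S^0_1$ be a
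dyadic partition of unity on $\Lambda$, with $\beta_q$ supported where
$\|a\|\simeq2^q$ and $1/2\le2^{-q}J(a)\le2$. Then put
\[
\sigma_r(F)(a):=\sum_q\beta_q(a)\,2^{-qr}\,
(M_rf_q)\big(1,2^{-qd}h(a),2^{-q}a_2\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{BLM20b}

\bibitem[BL22]{BL22} D. Bambusi and B. Langella. Growth of Sobolev norms in quasi
integrable quantum systems. arXiv:2202.04505.

\bibitem[BL24]{BL24} D. Bambusi and B. Langella. Globally integrable quantum systems
and their perturbations. arXiv:2403.18670.

\bibitem[BLM20a]{BLM} D. Bambusi, B. Langella and R. Montalto. On the spectrum of the
Schr\"odinger operator on $\mathbb T^d$: a normal form approach. \emph{Comm. Partial
Differential Equations} 45, 2020.

\bibitem[BLM20b]{BLMres} D. Bambusi, B. Langella and R. Montalto. Spectral
asymptotics of all the eigenvalues of Schr\"odinger operators on flat tori.
arXiv:2007.07865.

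\bibitem[BLR21]{BLR} D. Bambusi, B. Langella and M. Rouveyrol. On the stable
eigenvalues of perturbed anharmonic oscillators in dimension two. arXiv:2104.06330.

\bibitem[Bon13]{Bon} J.-M. Bony. On the characterization of pseudodifferential
operators (old and new). In \emph{Studies in phase space analysis with applications
to PDEs}. Birkh\"auser, 2013.

\bibitem[Cas15]{Cas} R. Castelli. The monotonicity of the apsidal angle in power-law
potential systems. arXiv:1509.08662.

\bibitem[CdV80]{CdV} Y. Colin de Verdi\`ere. Spectre conjoint d'op\'erateurs
pseudo-diff\'erentiels qui commutent. II. \emph{Math. Z.} 171:51--73, 1980.

\bibitem[Cha83]{Cha83} A.-M. Charbonnel. Calcul fonctionnel \`a plusieurs variables
pour des op\'erateurs pseudodiff\'erentiels dans $\R^n$. \emph{Israel J. Math.}
45:69--89, 1983.

\bibitem[Cha86]{Cha86} A.-M. Charbonnel. Localisation et d\'eveloppement asymptotique
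des \'el\'ements du spectre conjoint d'op\'erateurs pseudodiff\'erentiels qui
commutent. \emph{Integral Equations Operator Theory} 9:502--536, 1986.

\bibitem[FKT90]{FKT} J. Feldman, H. Kn\"orrer and E. Trubowitz. The perturbatively
stable spectrum of a periodic Schr\"odinger operator. \emph{Invent. Math.}
100:259--300, 1990.

\bibitem[FKT91]{FKT2} J. Feldman, H. Kn\"orrer and E. Trubowitz. Perturbatively
unstable eigenvalues of a periodic Schr\"odinger operator. \emph{Comment. Math.
Helv.} 66:557--579, 1991.

\bibitem[Fri90]{Fri} L. Friedlander. On the spectrum of the periodic problem for the
Schr\"odinger operator. \emph{Comm. Partial Differential Equations} 15:1631--1647,
1990.

\bibitem[GH18]{GH} S. Gomes and A. Hassell. Semiclassical scarring on tori in KAM
Hamiltonian systems. arXiv:1811.11346.

\bibitem[HR82]{HR} B. Helffer and D. Robert. Propri\'et\'es asymptotiques du spectre
d'op\'erateurs pseudodiff\'erentiels sur $\R^n$. \emph{Comm. Partial Differential
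Equations} 7:795--882, 1982.

\bibitem[KP16]{KP} D. Karp and E. Prilepkina. Completely monotonic gamma ratio and
infinitely divisible H-function of Fox. \emph{Comput. Methods Funct. Theory} 16,
2016.

\bibitem[P\"os82]{Pos} J. P\"oschel. Integrability of Hamiltonian systems on Cantor
sets. \emph{Comm. Pure Appl. Math.} 35:653--696, 1982.

\bibitem[PS10]{PS10} L. Parnovski and A. V. Sobolev. Bethe--Sommerfeld conjecture for
periodic operators with strong perturbations. \emph{Invent. Math.} 181:467--540,
2010.

\bibitem[Roj17]{Roj} D. Rojas. The monotonicity of the apsidal angle using the theory
of potential oscillators. arXiv:1710.08133.

\bibitem[Roy07]{Roy} N. Roy. A semi-classical K.A.M. theorem. \emph{Comm. Partial
Differential Equations} 32:745--770, 2007.

\bibitem[Tay81]{Tay} M. E. Taylor. \emph{Pseudodifferential operators}. Princeton
University Press, 1981.

\bibitem[Zwo12]{Zwo} M. Zworski. \emph{Semiclassical analysis}. American Mathematical
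Society, 2012.

\end{thebibliography}
\end{document}
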